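\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,tikz}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest*}{Question}

\title{Cubic Lower Bounds for Moves on Grid Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the number of elementary moves needed to simplify a grid diagram. We construct diagrams of split links of size $n$ that cannot be split with fewer than $(n-1)^3/2000$ exchange moves, even if elementary stabilizations and destabilizations are free of charge. This appears to be the first superquadratic lower bound for grid moves. The same diagrams require order $n^4$ Reidemeister moves. We also find diagrams of the unknot that are connected by exchange moves, but only by order $n^3$ of them.
\end{abstract}

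\setcounter{section}{-1}
\section{Introduction}

In this paper we ask how long it takes to simplify a grid diagram. Cromwell~\cite{cromwell} showed that two grid diagrams of the same link are related by a sequence of elementary moves. Dynnikov~\cite{dynnikov} proved that a diagram of the unknot can be made trivial, and a diagram of a split link can be made split, by moves that never enlarge the diagram. Unknots and split links can therefore be recognized by a finite search.

Upper bounds on the length of such sequences are known. Henrich and Kauffman~\cite{hk} obtained a superexponential bound by counting diagrams. Lackenby~\cite{lackenby} found polynomial bounds, from which he derived his bounds on Reidemeister moves. For a split link on an $n\times n$ grid, he showed that $O(n^{10})$ exchange moves suffice.

Less is known from below. Hass and Nowik~\cite{hn} constructed diagrams of the unknot for which the number of Reidemeister moves is quadratic in the number of crossings. Hayashi, Hayashi and Nowik~\cite{hhn} did the same for an unlink. We know of no earlier superquadratic bound, either for Reidemeister moves in terms of crossings or for grid moves in terms of $n$. Here we show that for grid moves no quadratic upper bound is possible.

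\subsection*{Grid Diagrams and Their Moves}

Let $X$ and $Y$ be oriented circles. A \emph{grid diagram} is a finite set $D\subset X\times Y$ of \emph{vertices}, such that every circle $\{x\}\times Y$ and every circle $X\times\{y\}$ contains either no vertex or two. The occupied points of $X$ are the \emph{columns}, and those of $Y$ are the \emph{rows}. Their common number $n$ is the \emph{size} of $D$. We consider diagrams up to orientation preserving homeomorphisms of $X$ and $Y$, so cyclic permutations are not counted as moves.

To draw the link, cut the torus open to a square, join the two vertices in each column and in each row, and let vertical edges pass over horizontal ones. We call this the \emph{planar picture} of $D$. The following moves preserve the link type.
\begin{itemize}
\item An \emph{exchange} interchanges two adjacent columns, provided that their two pairs of rows are disjoint and do not alternate along $Y$. The same can be done with two adjacent rows.
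\item A \emph{stabilization} replaces a vertex $(x,y)$ with $(x',y)$, $(x',y')$, $(x,y')$, where $x'$ is a new column next to $x$, and $y'$ is a new row next to $y$.
\item A \emph{destabilization} applies to two adjacent columns with exactly one common row. It deletes this row and merges the two columns. The same can be done with two adjacent rows. The inverse of a stabilization is a special case.
\end{itemize}
A diagram is \emph{split} if $X$ can be divided into two arcs, both containing columns, so that no row has a vertex over each arc. In particular, a block diagonal diagram is split.

\subsection*{Results}

Our main result concerns the splitting problem.

\begin{thm}\label{main}
For every $k\geq 2$ there is a grid diagram $D_k$ of a split link, of size $10k+1$, such that every sequence of moves from $D_k$ to a split diagram contains at least $k^3/2$ exchanges.
\end{thm}

The intermediate diagrams may be of any size. Together with~\cite{lackenby}, this places the exponent of the splitting problem between $3$ and $10$. The link of $D_k$ also has a block diagonal diagram of the same size, so we obtain a lower bound in Cromwell's theorem.

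\begin{cor}
Two grid diagrams of size $n$ of the same link may require $\Omega(n^3)$ of the above moves to pass from one to the other.
\end{cor}

A diagram of size $n$ has $O(n^2)$ crossings. Our examples show that the quadratic phenomenon of Hass and Nowik persists when the number of crossings is of this maximal order.

\begin{thm}\label{reid}
At least $k^2\binom{k}{2}$ Reidemeister moves are needed to turn the planar picture of $D_k$ into a disconnected diagram.
\end{thm}

The diagrams that can be reached from a given one by exchanges alone form its \emph{exchange class}. These classes are used to distinguish Legendrian knots~\cite{ds}. Their diameter can be cubic already for the unknot.

\begin{thm}\label{unknot}
For every even $n\geq 4$ there are two diagrams of the unknot of size $n$ in the same exchange class, such that every sequence of exchanges between them has length at least $n^3/24-n^2/2$.
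\end{thm}

\subsection*{Limitations}

We have not obtained a cubic bound for untangling the unknot. The proof of Theorem~\ref{main} uses a link with order $n$ components, which no move can remove. Theorem~\ref{unknot} does not allow destabilizations, and its two diagrams are easy to simplify once these are allowed.

\begin{quest*}
Does some diagram of the unknot of size $n$ require $\Omega(n^3)$ exchanges in order to be simplified without stabilizations?
\end{quest*}

The choice of moves matters as well. Our stabilization is the local one of~\cite{bypass,oss}. Some authors allow the new row to be placed anywhere, and our proof does not cover that move. This distinction does not affect the simplifications of Dynnikov's theorem, which use no stabilizations.

\subsection*{Plan}

In Section~\ref{pathsect} we define a linking number for paths between the components of a split link, and bound its change under a move. In Section~\ref{splitsect} we construct $D_k$ and prove Theorems~\ref{main} and~\ref{reid}. Section~\ref{unknotsect} treats the unknot.

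\section{The Linking Number of a Path}\label{pathsect}

Consider an oriented link $L=C\cup L'$ in $S^3$, where
$$ L' \;=\; Z\cup A_1\cup\dots\cup A_k\cup B_1\cup\dots\cup B_k\;. $$
We call the components $A_i$ and $B_i$ \emph{rings}. Throughout this section we assume that
\begin{enumerate}
\item $C$ is an unknot,
\item some ball contains $L'$ and is disjoint from $C$,
\item every ring has linking number $\pm1$ with $Z$.
\end{enumerate}
A ball as in the second condition is called a \emph{splitting ball}. The three conditions depend only on the isotopy class of the labeled link.

\subsection*{Preferred Lifts}

The universal cover of $S^3\setminus C$ is $\R^3$. Its deck group is generated by the action $t$ of a meridian. The preimage of a splitting ball is a disjoint union of balls, each containing a copy of $L'$, and curves in different balls have linking number zero.

Fix a lift $\tilde Z$ of $Z$. By the third condition, every ring has exactly one lift whose linking number with $\tilde Z$ is nonzero. We call these lifts, and $\tilde Z$ itself, \emph{preferred}. They are defined without reference to a splitting ball, and they all lie in one lift of \emph{every} splitting ball.

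Let $\beta$ be a path in $S^3\setminus C$ from $A_i$ to $B_i$. Lift it so that it starts on the preferred lift $\tilde A_i$. It then ends on $t^{m}\tilde B_i$ for some $m\in\Z$, and we set $\lambda(\beta)=m$. This does not depend on the choice of $\tilde Z$. By the previous paragraph, if $\gamma$ is a path from the end of $\beta$ back to its start inside some splitting ball, then
\begin{equation}\label{closing}
\lambda(\beta)\;=\;lk(C,\beta\cup\gamma)\;.\tag{$\star$}
\end{equation}

Suppose that $L$ moves by an isotopy, while $\beta$ moves by a homotopy that keeps its ends on $A_i$ and $B_i$. A splitting ball can be carried along by an ambient isotopy. Hence by~\eqref{closing}, $\lambda(\beta)$ is constant as long as $\beta$ avoids $C$, and changes by $\pm1$ each time $\beta$ passes through $C$.

\subsection*{Marked Diagrams}

To follow the moves, it is convenient to regard $S^3$ as the join $X*Y$, as in~\cite{rect}. Denote by $[x,y]$ the arc of the join from $x\in X$ to $y\in Y$. Two different arcs can meet only at a common endpoint. The union of the arcs $[x,y]$ over the vertices $(x,y)\in D$ is a link of the same type as the planar picture. The discs $X*\{y\}$ are the \emph{pages} of an open book with binding $X$. A row gives two arcs in one page, and a column gives a corner where the link touches the binding.

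Let $D$ be a diagram of $L$, and fix an index $i$. A \emph{marking} of $D$ consists of a column $a$ of $A_i$, a column $b$ of $B_i$, and a row $r$ of $A_i$. It determines a path
$$ \beta\;=\;[a,r]\cup[b,r] $$
from $A_i$ to $B_i$. This path avoids $C$, since none of $a$, $b$, $r$ belongs to $C$. The \emph{value} of the marking is $\lambda(\beta)$.

A destabilization may destroy a marked row or column. We therefore trace markings backwards along a sequence of moves.

\begin{lemma}\label{step}
Suppose that $D'$ is obtained from $D$ by one move, and that $D'$ has a marking of value $\lambda'$. If the move exchanges a row or column of $C$ with one of $A_i\cup B_i$, then $D$ has a marking of value $\lambda$ with $|\lambda-\lambda'|\leq2$. Otherwise, $D$ has a marking of value $\lambda'$.
\end{lemma}

\begin{proof}
We consider the three kinds of moves.
\begin{enumerate}
\item \textbf{Destabilization.}
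Suppose that the columns $x,x'$ are merged and their common row $y$ is deleted. Let $I\subset X$ be the arc between $x$ and $x'$ that contains no other column. The move pushes $[x,y]\cup[x',y]$ across the triangle $I*\{y\}$ onto $I$, and then contracts $I$ by sliding $x'$ to $x$.

Take any marking of $D$ that does not use the deleted row. Let its marks follow the motion, so that they end as a marking of $D'$. The ends of $\beta$ stay on $A_i$ and $B_i$. If the moving component is $C$, then $r\neq y$ and $a,b\notin I$, so $\beta$ is stationary and misses both the triangle and the sliding arcs. If the moving component is not $C$, then $C$ is stationary, and no mark passes through one of its rows or columns. In both cases $\beta$ avoids $C$, and the value is preserved.

Every marking of $D'$ arises in this way. The argument for merging two rows is the same, with a marking that does not use the deleted column.

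\item \textbf{Stabilization.}
Suppose that $(x,y)$ is replaced with $(x',y)$, $(x',y')$, $(x,y')$. If $y'$ is the marked row of $D'$, then we mark $y$ instead. These two rows are adjacent and belong to the same component. The midpoint of $\beta$ can thus slide from one to the other without $\beta$ meeting $C$, and the value is unchanged. Now $D$ is obtained from $D'$ by a destabilization that deletes the unmarked row $y'$, and the first case gives a marking of $D$ of the same value.

\item \textbf{Exchange.}
Suppose that the columns $x,x'$ are exchanged. Their two pairs of rows are the endpoints of disjoint arcs $J,J'\subset Y$. Replace the corner of the link at $x$ with a small circular arc around $X$, passing through the pages of $J$. Do the same at $x'$ with the pages of $J'$. These two parts of the link now lie in different pages and are disjoint from $X$. We slide them past each other and then restore the corners.

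Rows and columns keep their identity, so the marking of $D'$ is also a marking of $D$. If $x$ is marked, we let the corresponding end of $\beta$ slide along $X$, and join it to the displaced corner by a short segment in a page of $J$. We treat $x'$ likewise.

Neither the page of $r$ nor the page of such a segment is a row of $C$. Therefore $\beta$ can meet $C$ only on one of the small circular arcs. This requires one of $x,x'$ to be marked and the other to belong to $C$. The only possible meeting is at the moment when the two columns pass each other, in the page of $r$. The value changes by at most $1$.

For two rows, we use the same isotopy around $Y$. The ends of $\beta$ stay fixed, and its midpoint slides along $Y$ with the marked row. Here $\beta$ can meet $C$ only if the marked row is exchanged with a row of $C$. In that case each of the two arcs of $\beta$ passes through $C$ at most once, and the value changes by at most $2$. \qedhere
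\end{enumerate}
\end{proof}

\section{Diagrams That Are Hard to Split}\label{splitsect}

One edge of a grid diagram can pass under order $n$ strands. A path with $n$ edges can therefore link a coiled unknot order $n^2$ times. We thicken such a path to a narrow loop, and hang order $n$ rings at each of its ends. Lemma~\ref{step} will show that each pair of rings accounts for order $n^2$ exchanges.

\subsection*{The Construction}

Identify $X$ and $Y$ with $\R\cup\{\infty\}$. The component $C$ visits the vertices
$$ (j,j),\;\;(-j,j),\;\;(-j,-j-1),\;\;(j+1,-j-1) $$
for $j=1,\dots,k$ in turn, except that the very last vertex is $(1,-k-1)$. It has $2k$ columns. This is an outward spiral, closed by the vertical edge at $x=1$. That edge is the upper strand at every crossing of $C$ with itself, so $C$ is an unknot.

Let $s_j=j/(k+2)$ and $p_j=(s_j,-s_j)$. The path $\gamma$ visits the points
$$ p_j,\;\;(-k-j,-s_j),\;\;(-k-j,k+j),\;\;(s_{j+1},k+j) $$
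for $j=1,\dots,k$ in turn, and ends at $p_{k+1}$. This is an embedded spiral with $4k$ edges, which shares no row or column with $C$. See Figure~\ref{spirals}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[very thick] (1,1)--(-1,1)--(-1,-2)--(2,-2)--(2,2)--(-2,2)--(-2,-3)--(3,-3)--(3,3)--(-3,3)--(-3,-4)--(1,-4)--cycle;
\draw[gray] (0.2,-0.2)--(-4,-0.2)--(-4,4)--(0.4,4)--(0.4,-0.4)--(-5,-0.4)--(-5,5)--(0.6,5)--(0.6,-0.6)--(-6,-0.6)--(-6,6)--(0.8,6)--(0.8,-0.8);
\fill[gray] (0.2,-0.2) circle (3pt);
\fill[gray] (0.8,-0.8) circle (3pt);
\node at (3.6,0) {$C$};
\node at (-6.5,3) {$\gamma$};
\end{tikzpicture}
\caption{The unknot $C$ and the path $\gamma$ for $k=3$. Vertical edges pass over horizontal ones. The rings are placed at the two dots.}
\label{spirals}
\end{figure}

For a small $\varepsilon>0$, let $Z$ be the boundary of the $\varepsilon$-neighborhood of $\gamma$ in the maximum norm of the plane. It has two edges along each edge of $\gamma$ and one at each end, and so it has $4k+1$ columns.

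Choose a vertex $z$ of $Z$ next to $p_1$, and a vertex $z'$ next to $p_{k+1}$. Let $\delta=\varepsilon/2k$. For $1\leq i\leq k$, let $Q_i$ be the counterclockwise boundary of the square $[-(k+1-i)\delta,\,i\delta]^2$, and put
$$ A_i\;=\;z+Q_i\;,\qquad B_i\;=\;z'+Q_i\;. $$
All these curves together form a grid diagram $D_k$, of size $2k+(4k+1)+4k=10k+1$.

\begin{lemma}\label{start}
The link of $D_k$ satisfies the three conditions of Section~\ref{pathsect}. For each $i$, every marking of $D_k$ has value $\pm k^2$.
\end{lemma}

\begin{proof}
We have seen that $C$ is an unknot. Each ring surrounds one vertex of $Z$. It passes once over $Z$ and once under it, so their linking number is $\pm1$.

Let $\hat\gamma\subset X*Y$ be the union of the arcs $[x,y]$ over the $4k+1$ listed points $(x,y)$ of $\gamma$. It is an embedded arc, disjoint from $C$. A thin regular neighborhood $U$ of $\hat\gamma$ is thus a ball disjoint from $C$. Every vertex of $L'$ lies within $2\varepsilon$ of a listed point. Hence $U$ is a splitting ball if $\varepsilon$ is small enough.

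Consider a marking $(a,b,r)$. The columns $a$ and $b$ lie within $2\varepsilon$ of $s_1$ and $s_{k+1}$. The arc $I\subset(-1,1)$ between them contains no column of $C$, so $\beta$ is homotopic to $I$ across the triangle $I*\{r\}$, in the complement of $C$. By~\eqref{closing}, the value of the marking is, up to sign, the linking number of $C$ with the loop that follows $\hat\gamma$ from $s_1\in X$ to $s_{k+1}\in X$ and returns inside $(-1,1)\subset X$.

Now slide the columns $s_j$ to $0$, the columns $-k-j$ to $-k-1$, the rows $-s_j$ to $0$, and the rows $k+j$ to $k+1$. No row or column of $C$ is crossed. The loop is therefore homotopic in $S^3\setminus C$ to $k$ times the rectangle $R$ with columns $0,-k-1$ and rows $0,k+1$. In the planar picture $R$ passes under $C$ exactly $k$ times, at the edges $x=-1,\dots,-k$, which are all directed downwards. Thus $lk(C,R)=\pm k$, and the value is $\pm k^2$.
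\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Suppose that a sequence of moves takes $D_k$ to a split diagram $D$. We first show that every marking of $D$ has value zero.

The columns of $D$ lie in two disjoint closed arcs $I,I'\subset X$, with no row joining them. Each row gives an arc of the link with both ends on $I$ or both ends on $I'$. Push this arc, inside its page and with its ends fixed, into a small neighborhood of $I$ or of $I'$. The link then lies in two disjoint balls, around $I$ and around $I'$, and meets both of them. Every ring links $Z$, so all of $L'$ lies in one ball, say the one around $I$. Then $C$ lies in the other.

For any marking, $\beta$ is homotopic to a subarc of $I$ in the complement of $C$, as in the proof of Lemma~\ref{start}. This subarc is fixed by the isotopy and ends up in a splitting ball. By~\eqref{closing} its value is zero.

Fix $i$, choose a marking of $D$, and apply Lemma~\ref{step} to the moves in reverse order. We arrive at a marking of $D_k$, whose value is $\pm k^2$ by Lemma~\ref{start}. Hence at least $k^2/2$ of the moves exchange a row or column of $C$ with one of $A_i\cup B_i$. No move is counted for two different indices $i$, and the total is at least $k^3/2$. \qed

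\subsection*{Proof of Theorem~\ref{reid}}

We follow the approach of Hass and Nowik~\cite{hn}, who label each crossing with a linking number that changes slowly under Reidemeister moves. Here the label comes from the preferred lifts.

Realize a planar diagram of $L$ in $\R^3=S^3\setminus\{\infty\}$, and fix a lift $\tilde\infty$ of $\infty$. Let $p$ be a point of $L'$ with no strand of $C$ above it. Lift the upward ray from $p$ to $\infty$, starting on the preferred lift. It ends at $t^{h(p)}\tilde\infty$ for some $h(p)\in\Z$. A different choice of $\tilde Z$ or $\tilde\infty$ adds a constant to $h$. Along a component, or along any path in a splitting ball, $h$ changes only at passages under $C$. It changes there by $\pm1$, according to the sign of the crossing.

For a crossing $c$ between two rings, let $h(c)$ be the value at its upper point. For $i<j$ define
$$ F_{ij}\;=\;\sum_{c\,:\,A_i\text{ over }A_j}\mathrm{sign}(c)\,h(c)\;-\sum_{c\,:\,B_i\text{ over }B_j}\mathrm{sign}(c)\,h(c)\;. $$
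The additive constant cancels, because $lk(A_i,A_j)=lk(B_i,B_j)$.

In the planar picture of $D_k$, each of the two sums has one term, and their signs agree. Draw $\gamma$ in space by the same rule as the link, with its vertical edges above its horizontal ones, and include the segments joining these two levels over its endpoints. A thin neighborhood of this arc is a splitting ball. Since $\gamma$ passes under $C$ exactly $k^2$ times, always with the same sign, we have $|F_{ij}|=k^2$.

In a disconnected diagram, the projection of $L'$ is connected, since every ring links $Z$. It is therefore disjoint from the projection of $C$. We can raise $L'$ above $C$ without changing $h$. Then $L'$ and all its upward rays lie in a splitting ball, formed by a half space together with $\infty$. Thus $h$ is constant, and $F_{ij}=0$.

A Reidemeister move takes place over a small disc, and preserves the labels of all crossings outside it. For the crossings inside the disc there are three cases.
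\begin{itemize}
\item A move of type I involves no crossing between different rings.
\item A move of type II between two rings creates or removes two crossings with opposite signs. They have the same label, since $C$ does not enter the disc.
\item A move of type III changes no label unless one of its strands belongs to $C$. In that case the disc contains at most one crossing between rings, and its label changes by at most $1$.
\end{itemize}
In conclusion, each move changes $\sum_{i<j}|F_{ij}|$ by at most $1$. This sum has to drop from $k^2\binom k2$ to $0$. \qed

\section{Exchange Classes of the Unknot}\label{unknotsect}

If only exchanges are allowed, then every column keeps its identity, and we can follow all of them at once. The quantity below is a variant of the standard count of inversions of an affine permutation.

Let $D$ be a diagram of a knot, and take $X=\R/\Z$. Number the columns $x_i$, for $i\in\Z/n$, in their order along the knot. Let $\ell_i\in(0,1)$ be the length of the positively oriented arc from $x_i$ to $x_{i+1}$. For $1\leq d\leq n-1$ put
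$$ S(i,d)\;=\;\ell_i+\ell_{i+1}+\dots+\ell_{i+d-1}\;. $$
This is never an integer, because the columns are distinct. Define
$$ \Phi(D)\;=\;\sum_{i\in\Z/n}\;\sum_{d=1}^{n-1}\;\Bigl|\,\lfloor S(i,d)\rfloor-\tfrac{d-1}{2}\,\Bigr|\;. $$
The integer parts depend only on the cyclic order of the columns. The sum does not depend on the starting column. Reversing the knot replaces each $S$ with $d-S$, which also preserves the sum. Thus $\Phi$ is a function of the diagram.

\begin{lemma}\label{phi}
An exchange changes $\Phi$ by at most $2$.
\end{lemma}

\begin{proof}
An exchange of rows has no effect. Two exchanged columns have no common row, so they are not consecutive along the knot. As they pass each other, all the $\ell_i$ vary continuously in $(0,1)$. The only sums that cross an integer are the two that lead from one of these columns to the other.
\end{proof}

\subsection*{Proof of Theorem~\ref{unknot}}

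Consider the convex set
$$ P\;=\;\Bigl\{\ell\in(0,1)^n\;:\;\textstyle\sum_i\ell_i=n/2\Bigr\}\;. $$
A generic $\ell\in P$ determines distinct points $x_i\in\R/\Z$ with $x_0=0$ and $x_{i+1}=x_i+\ell_i$. Let $D(\ell)$ be the diagram with vertices $(x_i,i/n)$ and $(x_{i+1},i/n)$ for $i\in\Z/n$. Its planar picture climbs through the rows in order and returns along one vertical edge. It has a single local maximum, so it represents the unknot.

Each column of $D(\ell)$ occupies two cyclically consecutive rows. The rows of two columns that are not consecutive along the knot are therefore disjoint and do not alternate. Along a generic path in $P$, columns collide one pair at a time, and consecutive columns never collide. Each collision is thus an exchange, and all the diagrams $D(\ell)$ lie in one exchange class.

Each term of $\Phi$ differs from $|S(i,d)-d/2|$ by at most $1/2$, and there are fewer than $n^2$ terms. For generic $\ell$ close enough to $(\frac12,\dots,\frac12)$ we obtain
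$$ \Phi(D(\ell))\;\leq\;n^2/2\;. $$

Now let $\ell'$ be generic and close to the vector with $n/2$ ones followed by $n/2$ zeros. In the limit, $S(i,d)-d/2$ equals $(T_{i+d}-T_i)/2$, where $T_i$ increases in unit steps from $0$ to $n/2$ and then decreases back. For $0\leq s<n/2$, exactly $2s+1$ indices $i\in\Z/n$ have $T_i\leq s$. Hence
$$ \frac12\sum_{i,j}|T_i-T_j|\;=\;\sum_{s=0}^{n/2-1}(2s+1)(n-2s-1)\;=\;\frac{n^3}{12}+\frac n6\;, $$
and so $\Phi(D(\ell'))\geq n^3/12-n^2/2$. By Lemma~\ref{phi}, at least $n^3/24-n^2/2$ exchanges are needed to pass between $D(\ell)$ and $D(\ell')$. \qed

\end{document}
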